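\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\def\<{\langle}
\def\>{\rangle}
\title{Unimodality of a log-concave vector perturbed along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle
\begin{abstract}
Let $X$ be a random vector with a log-concave density on $\mathbb{R}^d$, let $Y$ be an independent real random variable and let $v\neq0$ be a vector. We show that if $Y$ is unimodal, then all superlevel sets of the density of $X+Yv$ are connected, and the maximum of this density over the lines parallel to $v$ is log-concave. For $d=1$ this is Ibragimov's theorem. If $\log Y$ has a log-concave density, $X+Yv$ is even star unimodal. Examples show that two lines cannot be allowed, and that a merely unimodal $Y$ does not give star unimodality. This answers the question of the unimodality of multivariate self-decomposable laws when the part which is not log-concave is carried by a line. The general question is not settled here.
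\end{abstract}

\section{Introduction}
In [12] Yamazato proves that every self-decomposable law on the real line is unimodal. Recall that $Z$ is self-decomposable if for each $c\in(0,1)$ we have $Z\sim cZ+Z_c$ with $Z_c$ independent of $Z$. Stable vectors and sums $\sum_j\Gamma_jv_j$, where the $\Gamma_j$ are independent gamma variables and the $v_j$ are fixed vectors, are examples. It is natural to ask whether the density of a self-decomposable vector of $\mathbb{R}^d$ still has a single peak. For symmetric laws this follows from the work of Kanter [6] and Wolfe [11]. Without symmetry the question is, as far as we know, open for every $d\geq2$. The book [3] describes the various notions of multivariate unimodality.

We have not been able to settle this question in general. We treat completely the case where the law is the convolution of a log-concave law and of a law carried by a line. Here self-decomposability turns out to be needed only through Yamazato's theorem. What we prove is an extension to $\mathbb{R}^d$ of the theorem of Ibragimov [5], according to which the convolution of a log-concave law and of a unimodal law on $\mathbb{R}$ is unimodal.

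We need some notation. A real variable $Y$ is unimodal if its distribution function is convex on the left of some point $c$ and concave on its right. By Khintchine's theorem this means $Y\sim c+UZ$, where $U$ is uniform on $(0,1)$ and independent of $Z$. A log-concave density $f$ is always taken upper semicontinuous. If $X$ has density $f$ and is independent of $Y$, then
\begin{equation}\label{F}
F(t)=\mathbb{E}\,f(t-Yv)
\end{equation}
is a density of $X+Yv$. It is bounded, upper semicontinuous and tends to $0$ at infinity.

\vspace{4mm}\noindent\textbf{Theorem 1.1:} Let $f$ be a log-concave density on $\mathbb{R}^d$, let $Y$ be unimodal and let $v\in\mathbb{R}^d\setminus\{0\}$. Then the function (\ref{F}) has the following properties.
\begin{enumerate}
\item For each $t$ the function $s\mapsto F(t+sv)$ is quasi-concave on $\mathbb{R}$.
\item The function $M(t)=\max_{s\in\mathbb{R}}F(t+sv)$ is log-concave on $\mathbb{R}^d$.
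\item For each $c>0$ the set $\{F\geq c\}$ is compact and connected (or empty).
\end{enumerate}

\vspace{4mm}\noindent\textbf{Comments.} Part 1 is Ibragimov's theorem applied on each line. Part 2, which compares different lines, is the new statement. When $Y$ is log-concave it follows from the theorem of Pr\'ekopa [9], since $F$ itself is then log-concave. In general $F$ is not log-concave, and the maximum over $s$ is essential. Maximizing translates are also used by Ammari [1], to obtain Brunn--Minkowski type inequalities for the Gaussian measure without symmetry. Part 3 implies that every strict local maximum of $F$ is a global one.

The hypothesis on $Y$ cannot be weakened. Indeed, suppose that part 3 holds whenever $X=\varepsilon G$, with $G$ standard Gaussian. Then $\varepsilon\<G,v\>/|v|^2+Y$ is unimodal for all $\varepsilon>0$, and so is its limit $Y$.

\vspace{4mm}\noindent Following Olshen and Savage [8], a vector $W$ of $\mathbb{R}^d$ is star unimodal about $m$ if
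$$W\sim m+U^{1/d}Z$$
with $U$ uniform on $(0,1)$ and independent of $Z$. For a continuous density this says that it is nonincreasing along every ray starting from $m$. We obtain this stronger property under a stronger hypothesis on $Y$.

\vspace{4mm}\noindent\textbf{Theorem 1.2:} Let $X$ have a log-concave law on $\mathbb{R}^d$, possibly degenerate. Let $Y>0$ be independent of $X$ and such that $\log Y$ has a log-concave density. Then for every $v\in\mathbb{R}^d$ the vector $X+Yv$ is star unimodal about some point.

\vspace{4mm}\noindent The laws allowed for $Y$ are the multiplicatively strongly unimodal laws of [2]. They include the gamma, inverse gamma, Weibull and lognormal laws with arbitrary parameters, and the positive stable laws of index at most $1/2$ (see Simon [10]).

Both theorems rest on a one-dimensional inequality, proved in Section 2. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 contains two counterexamples which mark the limits of these statements. In Section 6 we return to self-decomposable laws.

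\section{A variance inequality on the line}
In this section $g$ is a bounded probability density with compact support $[a,b]$. We assume that it is nondecreasing on $(-\infty,c]$ and nonincreasing on $[c,\infty)$ for some $c\in[a,b]$, so that $g>0$ on $(a,b)$. We call such a $g$ a \textit{regular unimodal density}. Let $W$ be a $C^2$ function on $\mathbb{R}$ with $W''>0$, and let $Z$ have the density
$$\rho(x)=\frac{g(x)e^{-W(x)}}{\int g\,e^{-W}}.$$
If $g$ is constant on its support, the Brascamp--Lieb inequality gives $\mathrm{Var}\,h(Z)\leq\mathbb{E}\big(h'(Z)^2/W''(Z)\big)$. The next proposition says that this survives for any unimodal $g$, provided that one scalar centering condition holds.

\vspace{4mm}\noindent\textbf{Proposition 2.1:} Suppose that $\mathbb{E}\,W'(Z)=0$ and define for $a<x<b$
\begin{equation}\label{TH}
\theta(x)=\frac{1}{\rho(x)}\int_x^bW'(u)\rho(u)\,du=-\frac{1}{\rho(x)}\int_a^xW'(u)\rho(u)\,du.
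\end{equation}
\begin{enumerate}
\item We have $0\leq\theta(x)<1$ for all $x\in(a,b)$.
\item For every $C^1$ function $h$ on $[a,b]$,
\begin{equation}\label{VAR}
\mathrm{Var}\,h(Z)\leq\mathbb{E}\left(\theta(Z)\,\frac{h'(Z)^2}{W''(Z)}\right).
\end{equation}
\end{enumerate}

\vspace{4mm}\noindent\textbf{Proof:} The two expressions in (\ref{TH}) agree because of the centering condition. Since $W'$ is increasing, the first one is nonnegative when $W'(x)\geq0$ and the second one is nonnegative when $W'(x)\leq0$. Hence $\theta\geq0$.

Suppose that $c\leq x<b$. For $u>x$ we have $g(u)\leq g(x)$, and therefore $g(u)=\int_0^{g(x)}\mathbf{1}_{\{l<g(u)\}}\,dl$. The set $\{u>x\,;\,g(u)>l\}$ is an interval with endpoints $x$ and $b_l$, for some $b_l\in[x,b]$. Fubini's theorem gives
$$\int_x^bW'e^{-W}g=\int_0^{g(x)}\left(e^{-W(x)}-e^{-W(b_l)}\right)dl<g(x)e^{-W(x)}.$$
This is $\theta(x)<1$. If $a<x\leq c$ we use the second expression in (\ref{TH}) in the same way. For suitable $a_l\in[a,x]$,
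$$-\int_a^xW'e^{-W}g=\int_0^{g(x)}\left(e^{-W(x)}-e^{-W(a_l)}\right)dl<g(x)e^{-W(x)}.$$
This proves part 1.

For part 2 we use Hoeffding's covariance kernel, as is done by Menz and Otto [7] for inequalities of Brascamp--Lieb type. If $R$ is the distribution function of $Z$, the function
$$C(x,x')=\mathrm{Cov}\left(\mathbf{1}_{\{Z>x\}},\mathbf{1}_{\{Z>x'\}}\right)=R(x\wedge x')\big(1-R(x\vee x')\big)$$
is symmetric and nonnegative. Writing $h(Z)=h(a)+\int_a^bh'(x)\mathbf{1}_{\{Z>x\}}dx$, and doing the same for $W'$, we get
$$\mathrm{Var}\,h(Z)=\int_a^b\!\!\int_a^bC(x,x')h'(x)h'(x')\,dx\,dx'$$
and
$$\int_a^bC(x,x')W''(x')\,dx'=\mathrm{Cov}\left(\mathbf{1}_{\{Z>x\}},W'(Z)\right)=\theta(x)\rho(x).$$
Inserting in the first formula the inequality
$$2h'(x)h'(x')\leq h'(x)^2\frac{W''(x')}{W''(x)}+h'(x')^2\frac{W''(x)}{W''(x')}$$
and using the second formula yields (\ref{VAR}). $\square$

\section{Convolution with a unimodal law on a line}
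We say that $f$ is a \textit{regular log-concave function} if $f=e^{-V}$ is integrable on $\mathbb{R}^d$, where $V$ is of class $C^2$ and $D^2V$ is positive definite everywhere. We do not normalize $f$. Recall that an integrable log-concave function with positive integral is bounded by $Ae^{-\alpha|t|}$ for some $A,\alpha>0$. In the regular case we get more than Theorem 1.1.

\vspace{4mm}\noindent\textbf{Proposition 3.1:} Let $f=e^{-V}$ be a regular log-concave function, let $g$ be a regular unimodal density, let $v\neq0$ and put
$$F(t)=\int_a^be^{-V(t-xv)}g(x)\,dx.$$
Then $D^2\log F(t)$ is negative definite at every point $t$ such that $\<v,\nabla F(t)\>=0$. Furthermore, $F$ satisfies parts 1 and 2 of Theorem 1.1 and has exactly one critical point.

\vspace{4mm}\noindent\textbf{Proof:} The function $F$ is positive, of class $C^2$, and tends to $0$ at infinity. Fix $t$ and use the notation of Section 2 with $W(x)=V(t-xv)$. Then
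\begin{equation}\label{CEN}
\<v,\nabla F(t)\>=F(t)\,\mathbb{E}\,W'(Z),
\end{equation}
so the hypothesis on $t$ is exactly the centering condition of Proposition 2.1. Let $u\neq0$ and denote $h(x)=\<u,\nabla V(t-xv)\>$ and $H(x)=D^2V(t-xv)$. Differentiating twice under the integral sign gives
$$\<u,D^2\log F(t)\,u\>=\mathrm{Var}\,h(Z)-\mathbb{E}\<u,H(Z)u\>.$$
Now $h'=-\<u,Hv\>$ and $W''=\<v,Hv\>$, so $h'^2/W''\leq\<u,Hu\>$ by the Schwarz inequality. From Proposition 2.1 we obtain
$$\<u,D^2\log F(t)\,u\>\leq-\mathbb{E}\big((1-\theta(Z))\<u,H(Z)u\>\big)<0.$$

Choose linear coordinates $t=(y,s)\in\mathbb{R}^{d-1}\times\mathbb{R}$ in which $v=(0,1)$, and write $L=\log F$. By what precedes, every critical point of $s\mapsto L(y,s)$ is a nondegenerate local maximum. Since this function tends to $-\infty$ at both ends, it has exactly one critical point $s(y)$. It increases before $s(y)$ and decreases afterwards, which is part 1.

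By the implicit function theorem $s(y)$ is of class $C^1$. The function $\log M(y)=L(y,s(y))$ has gradient $L_y(y,s(y))$, and its Hessian is
$$L_{yy}-L_{ys}L_{ss}^{-1}L_{sy}$$
evaluated at $(y,s(y))$. This is a Schur complement of a negative definite matrix, hence it is negative definite. Thus $\log M$ is a strictly concave function of $y$, which gives part 2. Finally, the critical points of $F$ are the points $(y,s(y))$ such that $y$ is critical for $M$. There is at most one of them, and the maximum of $F$ is one. $\square$

\vspace{4mm}\noindent\textbf{Proof of Theorem 1.1.} Quasi-concavity and log-concavity are preserved by pointwise limits. For parts 1 and 2 it is therefore enough to approximate $F$ and $M$ simultaneously. We do this in two steps.

First let $f$ be regular and $Y=c+UZ$ be an arbitrary unimodal variable. Choose functions $Z_n$ of $Z$ with $1/n\leq|Z_n|\leq n$ and $Z_n\rightarrow Z$ almost surely. Then $Y_n=c+UZ_n$ has a regular unimodal density. Since $f$ is bounded and uniformly continuous, $\mathbb{E}f(t-Y_nv)$ converges to $F(t)$ uniformly in $t$. The maxima along lines converge as well, and Proposition 3.1 gives parts 1 and 2 for $F$.

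Now let $f=e^{-V}$ be arbitrary. The function $V$ is convex and lower semicontinuous, with values in $(-\infty,\infty]$. It is the supremum of a sequence of affine functions $\ell_1,\ell_2,\ldots$ There also exist $\alpha>0$ and $\beta$ such that $B(t)=\alpha\sqrt{1+|t|^2}-\beta\leq V(t)$. Define
$$V_n=\frac{1}{n^2}\log\frac{e^{n^2B}+e^{n^2\ell_1}+\cdots+e^{n^2\ell_n}}{n+1}.$$
Since $D^2B$ is positive definite, so is $D^2V_n$. Moreover
$$\max(B,\ell_1,\ldots,\ell_n)-\frac{\log(n+1)}{n^2}\leq V_n\leq V.$$
Therefore $f_n=e^{-V_n}$ is regular, $f\leq f_n\leq e^{1-B}$, and $\limsup f_n(t_n)\leq f(t)$ whenever $t_n\rightarrow t$. Denote by $F_n$ and $M_n$ the functions associated with $f_n$ and $Y$. We have $F\leq F_n$, and Fatou's lemma gives
\begin{equation}\label{LS}
\limsup F_n(t_n)\leq F(t)\quad\mbox{if}\quad t_n\rightarrow t.
\end{equation}
In particular $F_n\rightarrow F$ pointwise. All the $F_n$ are bounded by $\mathbb{E}\,e^{1-B(t-Yv)}$, which tends to $0$ as $|t|\rightarrow\infty$. Thus, along any subsequence on which $M_n(t)$ has a positive limit, the points where the maxima $M_n(t)$ are attained remain bounded. Then (\ref{LS}) shows that $\limsup M_n(t)\leq M(t)$. Since $M\leq M_n$ we get $M_n\rightarrow M$, and parts 1 and 2 are proved.

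For part 3, the set $E=\{F\geq c\}$ is compact because $F$ is upper semicontinuous and vanishes at infinity. Let $\pi$ be a linear projection with kernel $\mathbb{R}v$. By part 2 the set $\pi(E)=\pi(\{M\geq c\})$ is convex. By part 1 the fibers of $\pi$ in $E$ are segments. If $E$ were the disjoint union of two nonempty compact sets, each fiber would lie in one of them. Their projections would then split $\pi(E)$ into two disjoint nonempty compact sets, which is impossible. $\square$

\section{Star unimodality}
We now compare a point $t$ directly with the mode. The comparison uses the increasing map between two conditional laws of $Y$, as in the proof by Henstock and Macbeath [4] of the one-dimensional Brunn--Minkowski inequality for functions.

\vspace{4mm}\noindent\textbf{Proposition 4.1:} In the setting of Proposition 3.1 suppose that $0<a<b$ and that $g=e^{-\psi}$ on $[a,b]$, where $\psi$ is of class $C^1$ and $x\psi'(x)$ is nondecreasing. Let $m$ be the maximum point of $F$. Then
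$$\<m-t,\nabla F(t)\>\geq0\quad\mbox{for all }t\in\mathbb{R}^d.$$

\vspace{4mm}\noindent\textbf{Proof:} Note that the hypothesis on $\psi$ does imply that $g$ is a regular unimodal density, since $\psi'$ can change sign only from negative to positive. Consider the two positive $C^1$ probability densities on $[a,b]$
$$\rho(z)=\frac{e^{-V(m-zv)-\psi(z)}}{F(m)},\qquad\rho_1(x)=\frac{e^{-V(t-xv)-\psi(x)}}{F(t)}.$$
Let $S$ be the increasing diffeomorphism of $[a,b]$ which carries $\rho$ to $\rho_1$. It fixes $a$ and $b$. Let $Z$ have density $\rho$. For short we write $S=S(Z)$, $S'=S'(Z)$, and
$$P=m-Zv,\qquad Q=t-Sv.$$
Since $\nabla F(m)=0$ we have $\mathbb{E}\nabla V(P)=0$. Also $\nabla F(t)/F(t)=-\mathbb{E}\nabla V(Q)$ and $t-m=Q-P+(S-Z)v$. Consequently
\begin{eqnarray}\nonumber
\frac{\<m-t,\nabla F(t)\>}{F(t)}&=&\mathbb{E}\<t-m,\nabla V(Q)-\nabla V(P)\>\\ \label{D1}
&\geq&\mathbb{E}\big((S-Z)\<v,\nabla V(Q)-\nabla V(P)\>\big),
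\end{eqnarray}
where we have dropped the term $\mathbb{E}\<Q-P,\nabla V(Q)-\nabla V(P)\>$, which is nonnegative by convexity.

The logarithmic derivative of $\rho$ at $Z$ is $\<v,\nabla V(P)\>-\psi'(Z)$, and that of $\rho_1$ at $S$ is $\<v,\nabla V(Q)\>-\psi'(S)$. We integrate by parts the function $S(z)-z$ against $\rho$ and the function $x-S^{-1}(x)$ against $\rho_1$. Both vanish at $a$ and $b$, so
\begin{eqnarray*}
\mathbb{E}\big((S-Z)\<v,\nabla V(P)\>\big)&=&\mathbb{E}\big((S-Z)\psi'(Z)\big)-\mathbb{E}(S'-1),\\
\mathbb{E}\big((S-Z)\<v,\nabla V(Q)\>\big)&=&\mathbb{E}\big((S-Z)\psi'(S)\big)-\mathbb{E}(1-1/S').
\end{eqnarray*}
Hence the right-hand side of (\ref{D1}) is equal to
\begin{equation}\label{D2}
\mathbb{E}\left(\frac{(S'-1)^2}{S'}\right)+\mathbb{E}\big((S-Z)(\psi'(S)-\psi'(Z))\big).
\end{equation}
If $g$ were log-concave the proof would be over. In general the second term can be negative, and we have to dominate it by the first one.

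Since $x\psi'(x)$ is nondecreasing,
$$(S-Z)\psi'(S)=\frac{S-Z}{S}\,S\psi'(S)\geq\frac{S-Z}{S}\,Z\psi'(Z).$$
With the notation $\Delta(z)=(S(z)-z)^2/S(z)$ this can be rewritten as
\begin{equation}\label{D3}
(S-Z)(\psi'(S)-\psi'(Z))\geq-\psi'(Z)\Delta(Z).
\end{equation}
We apply Proposition 2.1 to $W(z)=V(m-zv)$. Its centering condition holds by (\ref{CEN}). From (\ref{TH}) we have $(\theta\rho)'=-W'\rho$, while $\rho'=-(W'+\psi')\rho$. Therefore $\psi'\rho=-((1-\theta)\rho)'$. Since $\Delta(a)=\Delta(b)=0$, another integration by parts gives
\begin{equation}\label{D4}
\mathbb{E}\big(\psi'(Z)\Delta(Z)\big)=\mathbb{E}\big((1-\theta(Z))\Delta'(Z)\big).
\end{equation}
Finally, with $\eta=(S-Z)/S$,
$$\Delta'(Z)=2\eta(S'-1)-\eta^2S'=\frac{(S'-1)^2}{S'}-\frac{(S'-1-\eta S')^2}{S'}\leq\frac{(S'-1)^2}{S'}.$$
As $0<1-\theta\leq1$, the quantity (\ref{D4}) is at most $\mathbb{E}((S'-1)^2/S')$. Together with (\ref{D3}) this shows that (\ref{D2}) is nonnegative. $\square$

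\vspace{4mm}\noindent\textbf{Proof of Theorem 1.2.} Suppose first that $v\neq0$ and that $X$ and $Y$ have densities as in Proposition 4.1. The function $z(x)=-\<x,\nabla F(m+x)\>/d$ is nonnegative. Since $F$ vanishes at infinity, for $x\neq0$ we have
$$F(m+x)=d\int_1^\infty z(rx)\frac{dr}{r}=\int_0^1u^{-d}z(x/u)\,d\,u^{d-1}du.$$
Integrating in $x$ shows that $z$ is a probability density. The formula then says that $X+Yv\sim m+U^{1/d}Z$ where $Z$ has density $z$.

In the general case choose $v_n\neq0$ tending to $v$, and let $G$ and $G_0$ be standard Gaussian variables in $\mathbb{R}^d$ and in $\mathbb{R}$, independent of $(X,Y)$. Let $X_n$ have a density proportional to $e^{-|x|^2/n}$ times the density of $X+G/n$. By [9] it is regular. Let $\log Y_n$ have the law of $\log Y+G_0/n$ conditioned to lie in $[-n,n]$. Its density $k$ is smooth, positive and log-concave on this interval. The density of $Y_n$ is $e^{-\psi(x)}=k(\log x)/x$, so that $x\psi'(x)=1-(\log k)'(\log x)$ is nondecreasing. With $X_n$ and $Y_n$ independent we thus have
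$$W_n=X_n+Y_nv_n\sim m_n+U^{1/d}Z_n,$$
and $W_n$ converges in law to $X+Yv$.

It remains to check that $(m_n)$ is bounded and that $(Z_n)$ is tight. Choose a ball $A$ such that $\Pr(W_n\in A)\geq1/2$ for all $n$. Conditionally on $U^{1/d}\leq1/2$, the variable $U^{1/d}$ has the law of $U^{1/d}/2$. Hence
$$\Pr\left(W_n\in\frac{m_n+A}{2}\right)\geq2^{-d}\Pr(W_n\in A)\geq2^{-d-1}.$$
Since $(W_n)$ is tight, $(m_n)$ is bounded. Next,
$$(1-2^{-d})\Pr(|Z_n|>2r)\leq\Pr(|W_n-m_n|>r)$$
shows that $(Z_n)$ is tight. Along a subsequence $m_n\rightarrow m$ and $Z_n\rightarrow Z$ in law, and we get $X+Yv\sim m+U^{1/d}Z$. $\square$

\section{Two counterexamples}
The first example shows that Theorem 1.1 cannot be iterated.

\vspace{4mm}\noindent\textbf{Proposition 5.1:} There exist a vector $X$ with a log-concave density on $\mathbb{R}^3$ and symmetric unimodal variables $Y_1,Y_2$, all independent, such that the density of $X+(0,Y_1,Y_2)$ has a disconnected superlevel set.

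\vspace{4mm}\noindent\textbf{Proof:} Let $L=\{(s_1,s_2)\,;\,|s_1+s_2|\leq1,\ |s_1-s_2|\leq1/10\}$, a rectangle of area $1/5$. Let $X$ have a density proportional to $e^{-11y/50}$ on the convex cone $\{(y,s)\,;\,y\geq0,\ s\in yL\}$. Let $Y_i$ be equal to $0$ with probability $1/2$ and uniform on $(-1,1)$ otherwise. Up to a constant factor the density of the sum is
$$F(y,s)=e^{-11y/50}\Pr\big(s-(Y_1,Y_2)\in yL\big),\qquad y>0.$$
The law of $(Y_1,Y_2)$ is a mixture of four even log-concave laws. By [9] each of them contributes to $F(y,\cdot)$ an even log-concave function, so the maximum over $s$ is attained at $s=0$. For $0<y\leq1$ this maximum is
$$N(y)=\frac14\,e^{-11y/50}\left(1+\frac{y}{5}+\frac{y^2}{20}\right),\qquad\frac{N'(y)}{N(y)}=\frac{4+2y}{20+4y+y^2}-\frac{11}{50}.$$
The last expression is $-1/50$ at $y=0$ and $1/50$ at $y=1$. Thus there are $0<y_0<y_1<y_2<1$ and $c$ such that $N(y_1)<c<\min(N(y_0),N(y_2))$. The set $\{F\geq c\}$ contains neighborhoods of $(y_0,0)$ and of $(y_2,0)$, since $F$ is continuous at these points. It does not meet the plane $y=y_1$. $\square$

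\vspace{4mm}\noindent The second example shows that the conclusion of Theorem 1.2 does not hold under the hypothesis of Theorem 1.1.

\vspace{4mm}\noindent\textbf{Proposition 5.2:} There exist a vector $X$ with a log-concave density on $\mathbb{R}^2$ and an independent unimodal $Y$ such that $X+(0,Y)$ is not star unimodal about any point.

\vspace{4mm}\noindent\textbf{Proof:} Let $X$ have the density $\frac19e^{-y/3}\mathbf{1}_{\{0\leq s\leq y\}}$. Let $Y$ have density $1/6$ on $(-3,0)$ and $1/2$ on $(0,1)$. The density of the sum is continuous. It vanishes for $y\leq0$, and for $y>0$ it is
$$F(y,s)=\frac19e^{-y/3}\Pr(s-y\leq Y\leq s).$$
The largest probability of an interval of length $y$ is $y/2$ for $y\leq1$, it is $(y+2)/6$ for $1\leq y\leq4$, and it is $1$ for $y\geq4$. It follows that $F$ has the unique maximum point $m=(1,1)$, which is therefore the only possible center. On the ray $(1+r,1-r)$, for $1\leq r\leq3/2$, the interval $[s-y,s]=[-2r,1-r]$ is contained in $[-3,0]$. Hence
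$$F(1+r,1-r)=\frac{1+r}{54}\,e^{-(1+r)/3},$$
and this is strictly increasing on $[1,3/2]$. $\square$

\section{Back to self-decomposable laws}
We conclude with two consequences of the preceding theorems. The first one is our partial answer to the question of the introduction.

\vspace{4mm}\noindent\textbf{Corollary 6.1:} Let $X$ have a log-concave density on $\mathbb{R}^d$, let $Y$ be an independent real self-decomposable variable and let $v\in\mathbb{R}^d$. Then all superlevel sets of the density (\ref{F}) of $X+Yv$ are connected. In particular, consider
$$T=G+\Gamma_1v_1+\cdots+\Gamma_nv_n,$$
where $G$ is a centered, possibly degenerate, Gaussian vector, $\Gamma_j$ is a gamma variable of shape $a_j>0$, and all these variables are independent.
\begin{enumerate}
\item Suppose that the $v_j$ with $a_j<1$ lie on one line through the origin, and that the other $v_j$ together with the support of $G$ span $\mathbb{R}^d$. Then $T$ has a density whose superlevel sets are all connected.
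\item If at most one $a_j$ is smaller than $1$, then $T$ is star unimodal.
\end{enumerate}

\vspace{4mm}\noindent\textbf{Proof:} By [12] the variable $Y$ is unimodal, so Theorem 1.1 applies (the case $v=0$ is trivial). By [9] the vector $X=G+\sum_{a_j\geq1}\Gamma_jv_j$ has a log-concave law, and under the hypothesis of part 1 it has a density. The remaining terms are of the form $Yv$ with $Y$ self-decomposable, which gives part 1. For part 2, the density of $\log\Gamma_j$ is proportional to $\exp(a_jx-\lambda_je^x)$ for some $\lambda_j>0$. It is log-concave, and Theorem 1.2 applies. $\square$

\vspace{4mm}\noindent The second consequence is a Brunn--Minkowski inequality for measures which need not be log-concave and for bodies which need not be symmetric.

\vspace{4mm}\noindent\textbf{Corollary 6.2:} Let $g$ be a unimodal probability density on $\mathbb{R}$. For a convex body $K\subset\mathbb{R}^n$ define
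$$\Phi(K)=\max_{t\in\mathbb{R}^n}\int_{K+t}g(x_1)\,dx.$$
Then for all convex bodies $K_0,K_1$ and all $\lambda\in[0,1]$,
$$\Phi((1-\lambda)K_0+\lambda K_1)\geq\Phi(K_0)^{1-\lambda}\,\Phi(K_1)^{\lambda}.$$

\vspace{4mm}\noindent\textbf{Proof:} Let $f(\lambda,s)$ be the $(n-1)$-dimensional volume of the section of $(1-\lambda)K_0+\lambda K_1$ by the hyperplane $x_1=s$, and let $f=0$ for $\lambda\notin[0,1]$. These sets are the sections of one convex body of $\mathbb{R}^{n+1}$, so $f$ is upper semicontinuous, integrable and, by [9], log-concave on $\mathbb{R}^2$. If $-Y$ has density $g$, then $\Phi((1-\lambda)K_0+\lambda K_1)=\max_s\mathbb{E}f(\lambda,s-Y)$. Part 2 of Theorem 1.1 gives the result. $\square$

\vspace{4mm}\noindent These results do not decide whether every self-decomposable law on $\mathbb{R}^d$, or even every non-symmetric stable law, is unimodal. Proposition 5.1 shows that, as soon as two lines are involved, a proof must use more about the summands than their unimodality.

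\section{References}
\vspace{4mm}\noindent[1] \textsc{Bader Ammari} (2026) 'Sharp Gaussian Brunn--Minkowski inequalities.' arXiv:2611.22749.

\vspace{4mm}\noindent[2] \textsc{Ioan Cuculescu and Radu Theodorescu} (1998) 'Multiplicative strong unimodality.' \textit{Aust. N. Z. J. Stat.} \textbf{40} 205-214.

\vspace{4mm}\noindent[3] \textsc{Sudhakar Dharmadhikari and Kumar Joag-Dev} (1988) \textit{'Unimodality, Convexity, and Applications.'} Academic Press, Boston.

\vspace{4mm}\noindent[4] \textsc{Ralph Henstock and A. Murray Macbeath} (1953) 'On the measure of sum-sets (I). The theorems of Brunn, Minkowski, and Lusternik.' \textit{Proc. London Math. Soc.} (3) \textbf{3} 182-194.

\vspace{4mm}\noindent[5] \textsc{Ildar A. Ibragimov} (1956) 'On the composition of unimodal distributions.' \textit{Theory Probab. Appl.} \textbf{1} 255-260.

\vspace{4mm}\noindent[6] \textsc{Marek Kanter} (1977) 'Unimodality and dominance for symmetric random vectors.' \textit{Trans. Amer. Math. Soc.} \textbf{229} 65-85.

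\vspace{4mm}\noindent[7] \textsc{Georg Menz and Felix Otto} (2013) 'Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential.' \textit{Ann. Probab.} \textbf{41} 2182-2224.

\vspace{4mm}\noindent[8] \textsc{Richard A. Olshen and Leonard J. Savage} (1970) 'A generalized unimodality.' \textit{J. Appl. Probab.} \textbf{7} 21-34.

\vspace{4mm}\noindent[9] \textsc{Andr\'as Pr\'ekopa} (1973) 'On logarithmic concave measures and functions.' \textit{Acta Sci. Math. (Szeged)} \textbf{34} 335-343.

\vspace{4mm}\noindent[10] \textsc{Thomas Simon} (2011) 'Multiplicative strong unimodality for positive stable laws.' \textit{Proc. Amer. Math. Soc.} \textbf{139} 2587-2595.

\vspace{4mm}\noindent[11] \textsc{Stephen J. Wolfe} (1978) 'On the unimodality of multivariate symmetric distribution functions of class L.' \textit{J. Multivariate Anal.} \textbf{8} 141-145.

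\vspace{4mm}\noindent[12] \textsc{Makoto Yamazato} (1978) 'Unimodality of infinitely divisible distribution functions of class L.' \textit{Ann. Probab.} \textbf{6} 523-531.

\end{document}
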